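# The verbal width of arithmetic Chevalley groups is O(rank × degree)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected Chevalley group of rank $\ell\ge2$, and let $R$ be a localisation of the ring of integers of a number field of degree $d$. We prove that every word has width at most $C\ell d$ in $G(R)$, where $C$ is an absolute constant. The order $\ell d$ is attained for $\mathrm{SL}_p$. We also give conditions under which the width is at most $C\ell$, whatever the degree.

## 1. Introduction

For a word $w$ and a group $H$, let $w(H)$ be the set of values of $w$ and their inverses. The *width* of $w$ in $H$ is the least $c$ with $\langle w(H)\rangle=w(H)^c$. The *verbal width* $\operatorname{vw}(H)$ is the supremum of the widths of all words.

Throughout, $\Phi$ is an irreducible root system of rank $\ell\ge2$, $G$ is its simply connected Chevalley group scheme, and $n\le\ell+1$ is the order of the centre $Z$ of $G$. We regard $B_2$ as $C_2$. The ring $R$ is a localisation of the ring of integers $\mathcal O_K$ of a number field $K$ of degree $d$. We call $R$ *totally imaginary* if $R=\mathcal O_K$ and $K$ has no real place.

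**Previous results.** Avni and Meiri [AM] proved that $\operatorname{vw}(\mathrm{SL}_r(\mathbb Z))$ is finite for $r\ge3$. Gvozdevsky [G1] proved that $\operatorname{vw}(G(R))\le C(\Phi,d)$, assuming for $C_2$ and $G_2$ that $R$ has no residue field $\mathbb F_2$. To our knowledge this is the best general result. Its constant comes from an ultraproduct argument, which gives no rate of growth in $\ell$ or $d$.

On the related problem of bounded generation, Kunyavskiĭ, Plotkin and Vavilov [KPV] bound the elementary width of $G(R)$ independently of $R$. For congruence subgroups, Gvozdevsky [G2] and Trost [T] give bounds involving arithmetic invariants of $K$, with a restriction on the level in the totally imaginary case. Trost's bounds are linear in the rank.

**Theorem A.** *There is an absolute constant $C$ such that the following hold for all $\Phi$ and $R$.*

1. $\operatorname{vw}(G(R))\le C\ell d$.
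2. *If $R$ is not totally imaginary, then $\operatorname{vw}(G(R))\le C\ell d_0$. Here $d_0$ is the largest local degree $d_{\mathfrak p}=[K_{\mathfrak p}:\mathbb Q_p]$ of a prime $\mathfrak p$ of $R$ dividing $n$, and $d_0=1$ if there is no such prime.*

There is no hypothesis on residue fields. By part 2, the bound is $C\ell$ whenever $n>1$ is invertible in $R$. For $G_2$, $F_4$ and $E_8$ it is an absolute constant over all $R$ that are not totally imaginary.

**Theorem B.**

1. *Suppose $\Phi$ is not of type $C$, and $R$ has a residue field of order $p^f$ with $p\mid n$. Then $\operatorname{vw}(G(R))\ge f\lfloor p/2\rfloor$.*
2. *For every prime $p\ge5$ there is a totally imaginary field $K$ of degree $d=(p-1)^2$ such that $\operatorname{vw}(G(\mathcal O_K))\ge\sqrt d/2$ for every $\Phi$.*
3. *If $R\ne K$ and $\ell\ge9$, then $\operatorname{vw}(G(R))\ge\ell/2$.*

Parts 1 and 2 are new. Part 3 is a direct application of Lubotzky's method [L].

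For every odd prime $p$ and every $d$ there is a field of degree $d$ in which $p$ is inert. For such a field, with $\ell=p-1$,
$$\tfrac12\,\ell d\le \operatorname{vw}(\mathrm{SL}_p(\mathcal O_K))\le C\ell d .$$
Thus Theorem A(1) is sharp up to the constant. For each fixed $\Phi$ of type $A$, $B$, $D$, $E_6$ or $E_7$, the worst-case growth in $d$ is exactly linear. For the other types, Theorem B(2) shows that dependence on $d$ is unavoidable, but we do not determine its exact rate. We do not compute $C$.

We follow the division into a global and a local problem used in [AM, G1]. Section 3 solves the global problem with a bound independent of $K$. Section 4 solves the local problem. Sections 5 and 6 prove the two theorems.

## 2. Notation and quoted results

All $O(\cdot)$ constants are absolute, and $[x,y]=xyx^{-1}y^{-1}$. A *normal set* is a symmetric conjugation-invariant subset containing $1$. If $X$ is a normal set and $x\in X^c$, then $[x,g]\in X^{2c}$ for all $g$.

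We use the standard notation $T$, $U$, $U^-$, $B=TU$, $x_\gamma(t)$ and $\varphi_\gamma:\mathrm{SL}_2\to G$. Put $\dot s_\gamma=\varphi_\gamma\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The highest root is $\alpha$, and $\varphi=\varphi_\alpha$.

For an ideal $I$ of the ring under discussion, $G(I)$ is the principal congruence subgroup, and $E(I)$ is the normal closure of all $x_\gamma(I)$. Let $\|g\|_q$ be the least number of conjugates of elements $x_\gamma(t)$, $t\in(q)$, whose product is $g$.

Width bounds pass to directed unions. In proving Theorem A we may therefore assume that $R$ is a ring of $S$-integers with $S$ finite. Put $\Gamma=G(R)$, and let $m$ be the number of roots of unity in $K$.

**(F1)** ([BMS, Theorem 3.6, Corollary 4.3, §12], [M, Corollary 4.5].) The group $\Gamma$ is generated by root elements. For $I\ne0$, the group $G(I)/E(I)$ is central in $\Gamma/E(I)$, and it is trivial unless $R$ is totally imaginary. In that case it is isomorphic to $\mu_r$, with $\varphi\left(\begin{smallmatrix}a&b\\ *&*\end{smallmatrix}\right)$ mapping to the power residue symbol $(b/a)_r$. Here $\operatorname{ord}_p r$ is the integer in $[0,\operatorname{ord}_p m]$ nearest to
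$$\min_{\mathfrak p\mid p}\left\lfloor \frac{\operatorname{ord}_{\mathfrak p}I}{\operatorname{ord}_{\mathfrak p}p}-\frac1{p-1}\right\rfloor .$$
In particular, $r=m$ if $I\subseteq m^2R$.

**(F2)** (Preusser [P1, P2].) Over a commutative ring, let $g$ belong to $\mathrm{SL}_{\ell+1}$ with $\ell\ge2$, or to $\mathrm{Sp}_{2\ell}$, $\mathrm O_{2\ell}$ or $\mathrm O_{2\ell+1}$ with $\ell\ge3$. Then $x_{\varepsilon_1-\varepsilon_2}(c)$ is a product of $O(1)$ elementary conjugates of $g^{\pm1}$ for the following $c$.

- In the first three groups, $c$ is any off-diagonal entry of $g$.
- In $\mathrm O_{2\ell+1}$, with the form $\sum_{i>0}u_iu_{-i}+u_0^2$, $c$ is any of $g_{ij}$ ($i\ne0$, $j\ne i$), $g_{ii}-g_{jj}$ ($i,j\ne0$), and $2g_{0j}$ ($j\ne0$).

**(F3)** ([G1, Lemma 3.2].) Let $\Phi$ be of type $E$, and fix generators $\eta_i$ of the ideal defining $Z$ in $G$. Over any commutative ring, each $x_\gamma(t\eta_i(g))$ is a product of $O(1)$ conjugates of $g^{\pm1}$.

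**(F4)** ([G1, Lemma 3.9].) If $w$ has width at most $c$ in each $H_i$, then it has width at most $2c$ in $\prod H_i$.

**Lemma 1.** *Over any commutative ring $\Lambda$, every element of $U(q\Lambda)$ or $U^-(q\Lambda)$ has $q$-norm $O(\ell)$. If $\Lambda$ is local, the same holds for every element of $G(q\Lambda)$.*

*Proof.* Call a positive root *exceptional* if it is not of the form $\alpha_i+\beta$, with $\alpha_i$ simple, $\beta>0$ and structure constant $\pm1$. There are $O(\ell)$ exceptional roots. Indeed, in the classical types each is simple, or a root $\varepsilon_i+\varepsilon_\ell$ of $B_\ell$, or a long root of $C_\ell$.

Every element of $U(q\Lambda)$ can be written as
$$\prod_{i=1}^{\ell}[x_{\alpha_i}(q),u_i]\prod_{\gamma\text{ exceptional}}x_\gamma(qt_\gamma),\qquad u_i\in U(\Lambda).$$
To see this, match coordinates by induction on height. Replacing $u_i$ by $u_ix_\beta(t)$ changes the $(\alpha_i+\beta)$-coordinate by $\pm qt$, and otherwise changes only coordinates of greater height. The group $U^-$ is treated in the same way.

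If $\Lambda$ is local and $q$ is a nonunit, then $G(q\Lambda)=U^-(q\Lambda)T(q\Lambda)U(q\Lambda)$. For $t\in q\Lambda$, the matrix $\left(\begin{smallmatrix}1+t&t\\-t&1-t\end{smallmatrix}\right)$ is conjugate to $x_{12}(t)$. Its Gauss decomposition gives $\|\alpha_i^\vee(1+t)\|_q\le3$, which handles the torus. If $q$ is a unit, use $G(\Lambda)=UU^-TU$ and the fact that $\alpha_i^\vee(t)$ is a product of six root elements. ∎

## 3. A global bound independent of the number field

**Proposition 2.** *Let $q\in m^2R$ be a nonzero nonunit, and put $Q=q^m$. Then $\|g\|_q=O(\ell)$ for every $g\in E(QR)$.*

Write $g\approx h$ if $\|gh^{-1}\|_q=O(1)$. Since the norm is conjugation-invariant, a bounded number of such relations can be multiplied. Let $\mathrm{SL}_2(q)$ be the congruence subgroup of level $qR$.

Let $A\in\mathrm{SL}_2(q)$ and $\delta\ne\pm\gamma$. The roots in the open half-plane $\mathbb R_{>0}\delta+\mathbb R\gamma$ span a unipotent group of dimension at most five, normalised by $\varphi_\gamma(\mathrm{SL}_2)$. The commutator $[\varphi_\gamma(A),x_\delta(\pm1)]$ lies in this group and is trivial modulo $q$. Hence
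$$x_\delta(\pm1)\,\varphi_\gamma(A)\,x_\delta(\mp1)\approx\varphi_\gamma(A).\tag{1}$$

### Reduction to rank one

**Lemma 3.** *Let $q$ be any nonzero nonunit. Every $g\in G(qR)$ can be written as $h\varphi(A)$ with $\|h\|_q=O(\ell)$ and $A\in\mathrm{SL}_2(q)$.*

*Proof.* Let $f_i\in\mathbb Z[G]$ be the principal minors, defined by $f_i(u^-tu)=\omega_i(t)$ for the fundamental weights $\omega_i$. The big cell $U^-B$ is the locus where all $f_i$ are invertible. Over a field, $f_i$ is nonzero on the cell $U^-\dot sB$ if the Weyl element $s$ fixes $\omega_i$, and vanishes on it otherwise.

The function $f_i$ is left invariant under $\varphi_{\alpha_j}(\mathrm{SL}_2)$ for $j\ne i$. If $\gamma>0$ and $\langle\omega_i,\gamma^\vee\rangle=1$, then
$$f_i\left(\varphi_\gamma\left(\begin{smallmatrix}a&b\\ *&*\end{smallmatrix}\right)g\right)=a f_i(g)+b f_i(\dot s_\gamma g).\tag{2}$$
For $g\in G(qR)$, the pair $(f_i(g),f_i(\dot s_\gamma g))$ is congruent to $(1,0)$ modulo $q$. If it is unimodular, (2) shows that left multiplication by an element of $\varphi_\gamma(\mathrm{SL}_2(q))$ makes $f_i$ equal to $1$.

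*Step 1: making the minors pairwise comaximal.* Since $f_i(g)\equiv1\pmod q$, the element $g$ lies in the big cell over $K$. The group $U^-(qR)$ is Zariski dense in $U^-$. After left multiplication by one of its elements, we may therefore assume that $g$ lies in the open $B$-double coset.

Now $u\mapsto ugB$ is an open embedding of $U_K$ into $G/B$. Let $V\subset U_K$ be the locus where at least two of the $f_i(ug)$ vanish. It has codimension at least two, since the corresponding Weyl elements have length at least two. Identify $U$ with affine space by root coordinates. The origin is not in $V$.

The element $D=\prod f_i(g)$ is nonzero and prime to $q$. For each prime $\mathfrak p\mid D$, the decomposition $G=UU^-B$ over $R/\mathfrak p$ gives $u_{\mathfrak p}\in U(R/\mathfrak p)$ with $u_{\mathfrak p}g$ in the big cell. Choose a vector $v\equiv0\pmod q$ with $v\equiv u_{\mathfrak p}\pmod{\mathfrak p}$ for these primes, and such that the line $\overline Kv$ misses $V$. This is possible because a congruence class is Zariski dense, whereas the cone over $V$ is not.

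The polynomials $f_i(u(tv)g)\in R[t]$ are pairwise coprime over $K$. So only finitely many primes can divide two of their values at the same $t$. At each such prime, one of the conditions $t\equiv0$ and $t\equiv1$ makes all the values nonzero. Choose $t$ by the Chinese remainder theorem, and replace $g$ by $u(tv)g$.

*Step 2: making the minors equal to $1$.* Suppose the $f_j(g)$ are pairwise comaximal. Modulo a prime dividing $f_i(g)$, the element $g$ lies in $U^-\dot s_{\alpha_i}B$, and there $f_i(\dot s_{\alpha_i}g)\ne0$. Thus (2), with $\gamma=\alpha_i$, lets us make $f_i=1$ without changing the other minors. After doing this for all $i$, we have an element of $U^-(qR)U(qR)$.

By Lemma 1, the original $g$ is an element of norm $O(\ell)$ times a product of $\ell$ factors $\varphi_{\alpha_i}(A_i)$ with $A_i\in\mathrm{SL}_2(q)$.

*Step 3: removing short roots.* A short root $\sigma$ belongs to a base $\{\sigma,\tau\}$ of a subsystem $C_2$ or $G_2$. Work in the corresponding simply connected group of rank two. Let $\gamma$ be the long root $\tau+2\sigma$ or $\tau+3\sigma$, respectively, so that $\langle\omega_\sigma,\gamma^\vee\rangle=1$.

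Let $A\in\mathrm{SL}_2(q)$ have first column $(a,c)$, and put $g'=x_{\sigma-\gamma}(q)\varphi_\sigma(A)$. In the representation of highest weight $\omega_\sigma$, the element $\varphi_\sigma(A)$ sends the highest vector $v_0$ to $av_0+cv_1$, where $v_1$ is extremal of weight $\omega_\sigma-\sigma$. Since $\langle\omega_\sigma-\sigma,(\gamma-\sigma)^\vee\rangle=1$, we get
$$f_\sigma(g')=a,\qquad f_\sigma(\dot s_\gamma g')=\pm qc .$$
This pair is unimodular. Make $f_\sigma=1$ using $\varphi_\gamma$, and then make $f_\tau=1$ using $\varphi_\tau$ as in Step 2. This shows that $\varphi_\sigma(A)\approx\varphi_\gamma(A')\varphi_\tau(A'')$ with $A',A''\in\mathrm{SL}_2(q)$.

*Step 4: merging.* Every long root is carried to $\pm\alpha$ by $O(1)$ reflections. This is clear for the classical systems, and there are finitely many others. By (1), each of our at most $2\ell$ long root factors is $\approx$ an element of $\varphi(\mathrm{SL}_2(q))$. Multiplying these elements proves the lemma. ∎

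### Mennicke symbols up to bounded error

From now on $2\mid q$. For $a\equiv1\pmod q$ and $x\in(R/a)^\times$, let $\langle x\rangle_a$ denote $\varphi(A)$, where $A\in\mathrm{SL}_2(q)$ has first row $(a,b)$ and $b\equiv x\pmod a$. Two choices of $A$ differ by two elementary matrices of level $q$. So $\langle x\rangle_a$ is well defined up to $\approx$.

The matrix $x_{21}(-t)x_{12}(b)x_{21}(t)$ has first row $(1+tb,b)$. Hence
$$\langle b\rangle_a\approx1\quad\text{if } b\in qR\text{ and }b\mid a-1.\tag{3}$$
Taking $b=1-a$ gives $\langle1\rangle_a\approx1$.

**Lemma 4.** $\langle x\rangle_a\langle y\rangle_a\approx\langle xy\rangle_a$.

*Proof.* If $\Phi$ is not of type $C$, then $\alpha$ lies in a subsystem $A_2$, and we use Mennicke's calculation (see [BMS, §5]). Represent the two symbols by $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}a&b'\\c'&e'\end{smallmatrix}\right)$, and form
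$$\begin{pmatrix}a&b&0\\c&e&0\\0&0&1\end{pmatrix}\begin{pmatrix}e'&0&-c'\\0&1&0\\-b'&0&a\end{pmatrix}.$$
Adding $c'$ times the third row to the first makes the first row $(1,b,0)$. Three more elementary operations of level $q$ give $1\oplus\left(\begin{smallmatrix}*&*\\bb'&a\end{smallmatrix}\right)$. The second factor and this last matrix are conjugates of $\langle b'\rangle_a$ and $\langle bb'\rangle_a$ by signed permutation matrices. Those are bounded products of elements $x_\delta(\pm1)$ with $\delta\ne\pm\alpha$, so (1) applies.

In type $C$, work in $\mathrm{Sp}_4$, written in $2\times2$ blocks. Suppose $g,g'\equiv1\pmod q$ have top block rows $(a\cdot1,M)$ and $(a\cdot1,M')$, where $M,M'$ are symmetric and have the same invertible determinant modulo $a$. We claim that $g\approx g'$.

The ring $R/a$ is finite of odd order, so every nondegenerate binary form over it represents $1$. Hence $M'\equiv hMh^{t}$ for some $h\in\mathrm{SL}_2(R/a)$. Write $h$ as a product of four elementary matrices, and lift their parameters to $qR$. Conjugation by $\operatorname{diag}(h,h^{-t})$, which has norm at most $4$, makes $M\equiv M'\pmod{aq}$. An upper block unitriangular factor of level $q$ on the right then makes $M=M'$. The two matrices now differ by a lower block unitriangular factor of level $q$. This proves the claim.

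Let $\langle\cdot\rangle'_a$ be the symbol for the other long root $\mathrm{SL}_2$. The claim, applied to $\operatorname{diag}(x,y)$ and $\operatorname{diag}(xy,1)$ modulo $a$, gives $\langle x\rangle_a\langle y\rangle'_a\approx\langle xy\rangle_a$. The case $x=1$ gives $\langle y\rangle_a'\approx\langle y\rangle_a$. ∎

The next lemma is a relative form of the Cayley–Hamilton argument of Carter and Keller [CK].

**Lemma 5.** *Let $A=\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)\in\mathrm{SL}_2(q^2)$ and $\nu\in\mathbb Z$. If $a^\nu\equiv1$ modulo $b$ or modulo $c$, then $\varphi(A^\nu)\approx1$.*

*Proof.* Since $A^t$ is conjugate to $A^{-1}$, we may assume that the congruence holds modulo $b$ and that $\nu>0$. Define $s_0=0$, $s_1=1$ and $s_{j+1}=(\operatorname{tr}A)s_j-s_{j-1}$. Then $A^\nu=s_\nu A-s_{\nu-1}$ has first row $(a',s_\nu b)$, where $a'\equiv a^\nu\equiv1\pmod b$.

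There is a factorisation $s_\nu=y_+y_-$ with
$$qy_+\mid a'-1,\qquad y_-\mid a'+1,\qquad y_-\equiv1\pmod q.$$
For $\nu=2j+1$, take $y_\pm=s_{j+1}\pm s_j$. The properties follow from $A^\nu\mp1=y_\pm A^j(A\mp1)$ and $s_j\equiv j\pmod q$. For $\nu=2j$, take $y_+=2s_j$ and $y_-=\operatorname{tr}(A^j)/2$. The properties follow from $A^\nu-1=s_jA^j(A-A^{-1})$, $A^\nu+1=\operatorname{tr}(A^j)A^j$ and $2\mid q$.

By (3), the symbols $\langle b\rangle_{a'}$, $\langle q\rangle_{a'}$ and $\langle qy_+\rangle_{a'}$ are $\approx1$. Lemma 4 therefore gives $\varphi(A^\nu)\approx\langle y_-\rangle_{a'}$. Represent this symbol by a matrix with first row $(a',y_--a')$. Conjugating by $x_{21}(-1)$ changes the first row to $(y_-,y_--a')$. The new matrix represents $\langle-a'\rangle_{y_-}=\langle1\rangle_{y_-}\approx1$. ∎

### Proof of Proposition 2

By Lemma 3 at level $Q$, it suffices to prove $\varphi(A)\approx1$ for $A=\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)\in\mathrm{SL}_2(Q)$ with $\varphi(A)\in E(QR)$. We may apply $O(1)$ elementary operations of level $Q$. In particular, we may assume $b\ne0$.

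As in [CK], we seek two coprime exponents to which Lemma 5 applies. To obtain a bound independent of $K$, we control the order of $a$ by a Kummer condition, in the spirit of [MRS].

*Step 1: we may assume that $aR$ is prime, of residue characteristic $p_0>2d+1$, and that $b$ is an $m$-th power modulo $a$.*

By Dirichlet's theorem [BMS, (A.10)], we may replace $a$ by a prime element of large residue characteristic, congruent to $a$ modulo any chosen power of $Qb$. We may also prescribe its class in $K_v^\times/K_v^{\times m}$ for each $v\in S$. If $R$ is totally imaginary, (F1) gives $(b/a)_m=1$, as required.

Otherwise $S$ contains a real or finite place $v$. First change $b$ modulo $QaR$ so that the Hilbert symbol $(\cdot,b)_v$ maps onto $\mu_m$. If $v$ is real, then $m=2$ and we make $b<0$. If $v$ is finite, then $QaR$ is dense in $K_v$ and we make $v(b)=1$.

Now choose the new $a$. A sufficiently strong congruence fixes the symbols $(a,b)_{\mathfrak p}$ at the primes of $R$ dividing $b$, which include those dividing $m$. Prescribe the classes at $S$ so that the product of the symbols at all places other than $aR$ is $1$. The product formula gives $(b/a)_m=1$.

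*Step 2: there is $b_1\equiv b/Q\pmod a$, prime to $q$, such that $N=|(R/b_1)^\times|$ is prime to $p_0$.*

Let $H$ be the ray class field of $R$ modulo $a$. Its Galois group over $K$ is the group of fractional $R$-ideals prime to $a$, modulo those with a generator $\equiv1\pmod a$. The extension is unramified outside $aR$ and split at $S$.

Lift the Artin symbol of $(b/Q)R$ to $\operatorname{Gal}(H(\mu_{p_0})/K)$. Since $[K(\mu_{p_0}):K]\ge3$, the lift is a product of two elements that are both nontrivial on $\mu_{p_0}$. By Chebotarev's theorem these are the Frobenius elements of distinct primes $\mathfrak q_1,\mathfrak q_2\nmid qp_0$. The ideal $\mathfrak q_1\mathfrak q_2$ has a generator $b_1$ with the required properties.

*Step 3: there is a prime element $c_1\equiv-c/Q\pmod a$, prime to $q$, such that the order $N'$ of $a$ modulo $c_1$ is prime to $N$.*

Choose compatible roots $a^{1/N^t}$, and put
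$$L=K(\mu_{N^\infty}),\qquad K'=K(a^{1/N^\infty}),\qquad F=H\cap LK'.$$
By Kummer theory, $\operatorname{Gal}(F/F\cap L)\cong\operatorname{Gal}(FL/L)$ is cyclic, say of order $e$, and $\operatorname{Gal}(L/K)$ acts on it by the cyclotomic character. This action is trivial because $FL/K$ is abelian. Hence $\mu_e\subset K$, so $e\mid m$.

Since $p_0\nmid N$, the field $L$ is unramified at $aR$. Thus $F\cap L$ is unramified everywhere and split at $S$, and principal $R$-ideals have trivial Artin symbol in it. Also, $-c/Q\equiv(bQ)^{-1}$ is an $m$-th power modulo $a$. It follows that the Artin symbol $\tau\in\operatorname{Gal}(H/K)$ of $(c/Q)R$ is trivial on $F$.

The extension $K'/K$ is totally ramified at $aR$. So $\operatorname{Gal}(LK'/K')\cong\operatorname{Gal}(L/K)$, which is an open subgroup of $\prod_{p\mid N}\mathbb Z_p^\times$. The subgroup fixing $F$ is still open. It therefore contains an element $\sigma$ which, for some $t$, is nontrivial on $\mu_{p^t}$ for every $p\mid N$.

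The elements $\sigma$ and $\tau$ agree on $F$, so they have a common extension. Choose an unramified prime $\mathfrak q\nmid qaN$ having this extension as a Frobenius element in $H(\mu_{N^t},a^{1/N^t})/K$. Then $\mathfrak q=c_1R$ with $c_1\equiv-c/Q\pmod a$. The element $a$ is an $N^t$-th power modulo $\mathfrak q$, while $p^t\nmid|(R/\mathfrak q)^\times|$ for every $p\mid N$. So its order is prime to $N$.

*Conclusion.* Two elementary operations of level $Q$ replace $b$ by $Qb_1$ and $c$ by $-Qc_1$, leaving $a$ unchanged. Since $a\equiv1\pmod Q$, we now have $a^N\equiv1\pmod b$ and $a^{N'}\equiv1\pmod c$. Write $1=iN+jN'$. By Lemma 5, $\varphi(A)=\varphi(A^{iN})\varphi(A^{jN'})\approx1$. ∎

**Corollary 6.** *For every nontrivial word $w$ there is $Q\ne0$ with $E(QR)\subseteq w(\Gamma)^{O(\ell)}$.*

*Proof.* Put $X=w(\Gamma)$. By Proposition 2, it suffices to find $q\ne0$ with $x_\gamma(qR)\subseteq X^{O(1)}$ for all $\gamma$.

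The word map is dominant [B], and $\Gamma$ is Zariski dense. So $X$ contains an element $g\in u\dot s_0B(K)$, where $u\in U(K)$ and $s_0$ is the longest Weyl element. The set $Y=u^{-1}Xu$ is invariant under conjugation by all $x_\gamma(DR)$, for some $D\ne0$. Since $u$ centralises $x_\alpha(K)$, the set $Y^2$ contains
$$y=u^{-1}[x_\alpha(1),g]u=x_\alpha(1)x_{-\alpha}(s)$$
for some $s\in K$.

Complete $\alpha$ to a base $\{\alpha,\beta\}$ of a subsystem $A_2$ or $C_2$. Then $[y,x_\beta(D)]=[x_\alpha(1),x_\beta(D)]$. In $A_2$, a further commutator with $x_{-\beta}(Dt)$ gives $x_\alpha(\pm D^2t)$. In $C_2$, successive commutators with $x_{-\beta}(D)$ and $x_{-\beta}(Dt)$ give $x_\alpha(\pm2D^4t)$. Conjugating back by $u$, and then by Weyl elements, we get $x_\gamma(2D^4R)\subseteq X^{16}$ for all long $\gamma$.

For short roots, take a base $\{\gamma,\beta\}$ of $C_2$ or $G_2$ with $\gamma$ long. In $C_2$, the commutator $[x_\gamma(t),x_\beta(1)]$ is $x_{\gamma+\beta}(\pm t)$ times a long root element of level $t$. In $G_2$, a second commutator with $x_\beta(1)$ gives $x_{\gamma+2\beta}(\pm2t)$ times two long root elements of level $t$. ∎

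## 4. The local bound

A *chain* for a normal set $X$ is a sequence of subgroups $1=N_0\le\dots\le N_r=\langle X\rangle$ with integers $L_i$ such that $N_i\subseteq X^{L_i}N_{i-1}$. We call the $L_i$ its *step costs* and $\sum L_i$ its *total cost*. Clearly $\langle X\rangle=X^{\sum L_i}$. Keeping track of both costs lets us pass efficiently to central extensions.

**Lemma 7.** *Let $X$ be a normal set in $H$, and let $Z_0$ be a finite central subgroup. Suppose the image of $X$ in $H/Z_0$ has a chain with step costs at most $L\ge1$ and total cost $L'$. Then $\langle X\rangle=X^{L'+3L|Z_0|}$.*

*Proof.* Let $\widetilde N_i$ be the preimage of $N_i$. Put $Y_i=X^L\cap\widetilde N_i$ and $M_i=\langle Y_i\rangle$, with $M_{-1}=1$ and $L_0=0$. By induction $M_i$ maps onto $N_i$. Also $M_r=\langle X\rangle$, and
$$M_i=(X^{L_i}\cap\widetilde N_i)(M_i\cap Z_0)M_{i-1}.$$
Put $z_i=[M_i\cap Z_0:M_{i-1}\cap Z_0]$. If $z_i=1$, then $M_i\subseteq X^{L_i}M_{i-1}$.

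In general, the Schreier graph of $M_i/M_{i-1}$ with respect to $Y_i$ is connected and covered by $z_i$ balls of radius one. A geodesic has at most three vertices in each ball. Hence $M_i\subseteq X^{3z_iL}M_{i-1}$. Finally, $\sum_{z_i>1}z_i\le\prod z_i\le|Z_0|$. ∎

Let $\mathcal O$ be the ring of integers of $K_{\mathfrak p}$, with uniformiser $\pi$ and residue field $k$ of characteristic $p$. Put $\mathfrak g=\operatorname{Lie}(G)\otimes k$. For $i\ge1$ we have $G(\pi^i)/G(\pi^{i+1})\cong\mathfrak g$, and group commutators induce the Lie bracket.

**Proposition 8.** *Every normal set $X$ in $G(\mathcal O/\pi^t)$ has a chain with step costs $O(\ell)$ and total cost $O(\ell d_{\mathfrak p})$. If $p\nmid n$, the total cost can be taken to be $O(\ell)$.*

The proof occupies the rest of this section. In §§4.1–4.3 we assume $\Phi\ne F_4,G_2$. There we replace $X$ by its preimage in $G(\mathcal O)$ and put $N=\langle X\rangle$.

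### 4.1. Root elements

Let $I$ be the smallest ideal such that $X$ maps into $Z(\mathcal O/I)$. In the classical types, $I$ is generated by the off-diagonal entries of the elements of $X$ in the natural representation. Indeed, modulo these entries $X$ lies in $T$. Then $[g,x_\gamma(1)]=x_\gamma(\gamma(g)-1)$ also lies in $T$, which forces $\gamma(g)=1$ for all $g\in X$ and all $\gamma$.

Since $\mathcal O$ is a discrete valuation ring, every generating set of an ideal contains a generator. We claim that $X^{O(1)}$ contains the following sets.

- **(a)** In types $A,D,E$: all $x_\gamma(I)$.
- **(b)** In type $B_\ell$, $\ell\ge3$: all $x_\gamma(J)$, where $J$ is generated by the elements listed in (F2) for $g\in X$. Moreover, $2I+I^2\subseteq J\subseteq I$.
- **(c)** In type $C_\ell$: all $x_\gamma(I')$ with $\gamma$ short, and all $x_\gamma(J)$ with $J=2I'+I'^2$. Here $I'=I$, except that $I'=\pi^2I$ when $\ell=2$ and $k=\mathbb F_2$.

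Type $E$ is (F3). The identities in (F2) lift to the spin groups up to central factors. One commutator in a subsystem $A_2$ removes the central factor and multiplies the parameter by any chosen element of $\mathcal O$. This gives (a), the long roots in (b), and the short roots in (c) for $\ell\ge3$.

The roots of the other length are obtained from the commutator relations of $C_2$. In (b), the isotropy of the $j$-th column gives $g_{0j}^2\in J$ for $j\neq0$, so $I^2\subseteq J$.

It remains to obtain the short roots in $\mathrm{Sp}_4$. Choose $g\in X$ with an off-diagonal entry $g_{ij}$ generating $I$. Let $v$ be the $j$-th basis vector, and let $T_v$ be the transvection $x\mapsto x+\langle x,v\rangle v$. Put
$$y=[g,T_v]=T_{gv}T_v^{-1}\in X^2\cap G(I).$$
Up to invertible factors, $y-1$ equals $(gv)(gv)^t-vv^t$. This matrix has a principal $2\times2$ minor equal to $-g_{ij}^2$. Hence $(y-1)/g_{ij}$ has rank at least two modulo $\pi$.

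The element $y$ fixes a unimodular vector orthogonal to $v$ and $gv$. After conjugation it fixes the first basis vector. So $y=hM$, where $M\in\mathrm{SL}_2(\mathcal O)$ and $h$ lies in the Heisenberg radical $\mathcal H$ of the stabiliser. Write $z(h)\in\mathcal O^2$ for the image of $h$ modulo $x_{2\varepsilon_1}(\mathcal O)$. By the rank condition, one of the following holds.

- $M\not\equiv1\pmod{\pi I}$. Then a commutator of $y$ with an element of $\mathcal H$ gives $h'\in\mathcal H$ with $z(h')\not\equiv0\pmod{\pi I}$.
- $z(h)\not\equiv0\pmod{\pi I}$. For a unit $u$, the matrix $\operatorname{diag}(u,1,1,u^{-1})$ centralises $M$. Its commutator with $y$ is an element $h'\in\mathcal H$ with $z(h')=(u-1)z(h)$.

Conjugating by $\mathrm{SL}_2(\mathcal O)$, we may assume $h'=x_{\varepsilon_1+\varepsilon_2}(z)x_{2\varepsilon_1}(s)$. The commutator of $\operatorname{diag}(1,u',u'^{-1},1)$ with $h'$ is $x_{\varepsilon_1+\varepsilon_2}((u'-1)z)$. If $k\ne\mathbb F_2$, take $u-1$ to be a unit, and note that every element of $\mathcal O$ is a sum of two elements $u'-1$. If $k=\mathbb F_2$, take $u-1=\pi$, and note that $u'-1$ ranges over $\pi\mathcal O$. This proves (c).

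### 4.2. Types $A,D,E$, and types $B,C$ with $p$ odd

Here all $x_\gamma(I)$ lie in $X^{O(1)}$. By Lemma 1, $G(I)\subseteq X^{O(\ell)}$, and we take $G(I)$ as the first term of the chain. If $n=1$ we are done.

The group $N/G(I)$ embeds in $Z(\mathcal O/I)$, which is abelian of exponent dividing $n$. Since $\mathcal O^\times$ is the product of a finite cyclic group and $\mathbb Z_p^{d_{\mathfrak p}}$, we have
$$|\mu_n(\mathcal O/I)|\le[\mathcal O^\times:\mathcal O^{\times n}]\le n^{d_{\mathfrak p}+1}.$$
The bound is $n$ if $p\nmid n$. The same bounds hold when $Z=\mu_2^2$.

Adjoin elements of $X$ one at a time. A step of index $j$ has $2\le j\le n$ and costs at most $j-1\le(n-1)\log_n j$. The total is at most $(n-1)\log_n|Z(\mathcal O/I)|$. This is at most $\ell(d_{\mathfrak p}+1)$, and at most $\ell$ if $p\nmid n$.

### 4.3. Types $B,C$ with $p=2$

Begin the chain with $G(J)\subseteq X^{O(\ell)}$, and put $\bar N=N/G(J)$. If $I=\mathcal O$, then $\bar N$ is trivial or, for $C_2$ over $k=\mathbb F_2$, of bounded order. So assume $I\ne\mathcal O$.

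Then $J\supseteq8I+I^6$, so $\bar N$ has bounded derived length and bounded exponent. Each term of its derived series is generated by elements of $X^{O(1)}$. Adjoining these one at a time refines the derived series to a chain $1=D_0<\dots<D_r=\bar N$ with step costs $O(1)$. The total cost is $O(\log|\bar N|)$. Recall that $|I/2I|=2^{d_{\mathfrak p}}$.

*Type $C_2$.* We have $|\bar N|\le|Z(\mathcal O/I)|\,|I/8I|^{10}=2^{O(d_{\mathfrak p})}$, which suffices.

*Type $B_\ell$, $\ell\ge3$.* Modulo $J$, every element of $X$ agrees with a scalar matrix outside row $0$. The same is then true of every element of $N$. So the image of $N\cap G(I)$ in $\mathrm{SO}_{2\ell+1}(\mathcal O/J)$ has order at most $|I/J|^{2\ell+2}$. Allowing for $Z(\mathcal O/I)$ and $Z(\mathcal O/J)$, we get $|\bar N|=2^{O(\ell d_{\mathfrak p})}$.

*Type $C_\ell$, $\ell\ge3$.* The group $G(I)/G(J)\cong\operatorname{Lie}(G)\otimes I/J$ is abelian. Let $W$ be its subgroup generated by the short root elements of level $I$. It has index $|I/J|^{3\ell}$, so $[\bar N:W]=2^{O(\ell d_{\mathfrak p})}$.

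For fixed $i$ and fixed signs, $\prod_{j>i}x_{\pm\varepsilon_i\pm\varepsilon_j}(c_j)$ with $c_j\in I$ is conjugate under $\mathrm{GL}_{\ell-i}(\mathcal O)$ to a single short root element of level $I$. Hence $W$ is covered by $X^{O(\ell)}$.

Each $D_j$ is either contained in $G(I)/G(J)$ or normal in $\bar N$. So the $D_jW$ are subgroups. They form a chain from $W$ to $\bar N$ with $O(\ell d_{\mathfrak p})$ strict steps, each of cost $O(1)$.

### 4.4. Types $F_4$ and $G_2$

We work in $G(\mathcal O/\pi^t)$ and prove $\langle X\rangle=X^{O(1)}$. We use the following standard facts [Ho; S, §§12–13]. The $G(k)$-module $\mathfrak g$ is irreducible, except for $F_4$ with $p=2$ and $G_2$ with $p=3$. In those cases it has two composition factors: the ideal generated by the short roots, and the quotient by it. In each composition factor $V$, the $U(k)$-fixed vectors form the highest weight line $ke_\delta$, where $\delta$ is a root.

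Refine the congruence filtration of $G(\pi)$ using this ideal, when it exists. Call the successive quotients *layers*. They are of at most two *types*, and $G(\pi)$ centralises each of them. Every nonidentity element of $G(\pi)$ has a leading layer and a leading term in that layer.

Let $Y\subseteq G(\pi)$ be a normal set of $G(\mathcal O/\pi^t)$. Call a layer *$Y$-controlled* if some element of $Y$ has a leading layer of the same type, equal to it or above it.

**Claim.** *There is an absolute $\kappa$ with the following property. For each $g\in G(\pi)$ there is $x\in Y^\kappa$ such that either $x^{-1}g=1$, or the leading layer of $x^{-1}g$ is uncontrolled and is not above that of $g$.*

*Proof.* For each type occurring among the leading layers of $Y$, let $V$ be the highest such layer. Starting from a leading term in $V$, at most $O(1)$ commutators with lifts of elements of $U(k)$ produce a nonzero vector in $ke_\delta$.

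Choose a long root $\gamma$ with $\langle\delta,\gamma^\vee\rangle=-1$. One more commutator, with $x_\gamma(s)$, produces any vector of $ke_{\delta+\gamma}$. By irreducibility, $V$ is the sum of at most $52$ conjugates of this line. So every element of $V$ is represented in $Y^{O(1)}$. Also $[V,\mathfrak g]=V$, since this is a nonzero submodule.

Choose $y_1,\dots,y_s\in Y^{O(1)}$ representing a basis of $V$. We seek $x$ as a product, over the types, of expressions $y_0\prod_a[y_a,h_a]$. Start with $y_0=h_a=1$, and correct the leading term of $x^{-1}g$ as long as its layer is controlled.

If that layer is $V$, choose $y_0\in Y^{O(1)}$ to cancel the leading term. Suppose instead that it has the type of $V$ and lies $j\ge1$ congruence levels deeper. Replace $h_a$ by $h_ah_a'$ with $h_a'\in G(\pi^j)$. This leaves $x$ unchanged above that layer, and changes it there by $\sum_a[\bar y_a,\bar h'_a]$, which can be any vector. Each correction lowers the leading layer, so the process terminates. ∎

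The group $G(k)$ is either simple or $G_2(2)$. By the bound on covering numbers of Chevalley groups [EGH], the image of $\langle X\rangle$ in $G(k)$ is covered by $X^c$ with $c=O(1)$. By Schreier's lemma, $Y=X^{2c+1}\cap G(\pi)$ generates $\langle X\rangle\cap G(\pi)$. It remains to show $\langle Y\rangle=Y^{O(1)}$.

Consider the highest layer that is not $Y$-controlled and is the leading layer of an element of $Y^{2\kappa+1}$. Let $D$ be the term of the filtration beginning with this layer, or $D=1$ if there is none. The Claim gives $Y^{\kappa+1}\subseteq Y^\kappa D$, and hence $\langle Y\rangle\subseteq Y^\kappa D$.

If $D\ne1$, its top layer lies below the highest leading layer of $Y$, and so has the other type. Thus every layer of $D$ is $Y^{2\kappa+1}$-controlled. The Claim, applied to $Y^{2\kappa+1}$, gives $D\subseteq Y^{\kappa(2\kappa+1)}$. This completes the proof of Proposition 8. ∎

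## 5. Proof of Theorem A

Let $w$ be a nontrivial word. By Corollary 6, its width in $\Gamma$ exceeds its width in $H=\Gamma/E(QR)$ by at most $O(\ell)$.

If $R$ is not totally imaginary, then by (F1)
$$H=G(R/Q)=\prod_{\mathfrak p}G(R/\mathfrak p^{t_{\mathfrak p}}).$$
Proposition 8 and (F4) give the bound $O(\ell d_0)$. This proves part 2, and also part 1 for these rings.

Let $R$ be totally imaginary. Write $QR=\prod_pI_p$, where $I_p$ is supported above the rational prime $p$, and put $H_p=\Gamma/E(I_p)$. The map $H\to\prod_pH_p$ is onto, by the Chinese remainder theorem applied to root elements. By (F1) both groups have the same order, so it is an isomorphism. By (F4), it suffices to bound the width in each $H_p$.

The group $H_p$ is a central extension of $\prod_{\mathfrak p\mid p}G(R/\mathfrak p^{t_{\mathfrak p}})$ by a group of order $p^a$ dividing $m$. Since $\mu_{p^a}\subset K$, we have $p^a\le2d$.

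Concatenate the chains of Proposition 8 for the $w$-values in the factors. This gives a chain for the $w$-values in the product. Its step costs are $O(\ell)$, and its total cost is $O(\ell\sum_{\mathfrak p\mid p}d_{\mathfrak p})=O(\ell d)$. By Lemma 7, the width of $w$ in $H_p$ is $O(\ell d)+O(\ell p^a)=O(\ell d)$. ∎

## 6. Proof of Theorem B

Fix a maximal ideal $\mathfrak p$ of $R$, with residue field $k$ of characteristic $p$, and fix $\pi\in\mathfrak p\setminus\mathfrak p^2$. Put $\Gamma_i=G(\mathfrak p^i)$, and identify $\Gamma_i/\Gamma_{i+1}$ with $\mathfrak g$ using $\pi^i$. In all three parts, $\Omega=G(k)/Z(k)$ is a nonabelian simple group with no exceptional graph automorphism. By [S, §10], every $\sigma\in\operatorname{Aut}\Omega$ is induced by a semilinear automorphism $\tilde\sigma$ of $\mathfrak g$, composed of inner, diagonal, graph and field automorphisms.

Choose a finitely generated free group $F$ and a homomorphism $\psi_0:F\to\Gamma$ which induces a surjection $\rho_0:F\to\Omega$ and sends one generator $r$ to $x_\alpha(\pi)$. The next lemma is the device used by Lubotzky [L], going back to P. Hall.

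**Lemma 9.** *For every $g\in\Omega$ there is $v_g\in F$ with $\rho_0(v_g)=g$ and $\rho(v_g)=1$ for every homomorphism $\rho:F\to\Omega$ not of the form $\sigma\rho_0$, $\sigma\in\operatorname{Aut}\Omega$.*

*Proof.* The kernels of these finitely many $\rho$ are not contained in $\ker\rho_0$, so $\rho_0$ maps each of them onto $\Omega$. Their iterated commutator lies in their intersection and still maps onto $\Omega$. ∎

**Lemma 10.** *Suppose $p$ is odd or $\Phi$ is not of type $C$. There are words $W_{\gamma,\theta}$, for $\gamma$ long and $\theta\in k$, in a common set of variables and with values in $\Gamma_1$, such that:*

- *for each substitution there are $\sigma\in\operatorname{Aut}\Omega$ and $\lambda\in k$ such that, for all $\gamma$ and $\theta$, the image of $W_{\gamma,\theta}$ in $\mathfrak g$ is $\tilde\sigma(\lambda\theta e_\gamma)$;*
- *every field automorphism $\sigma$ occurs, for some substitution, with $\lambda\ne0$.*

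*Proof.* Write $\xi_{-\alpha}$ for the $e_{-\alpha}$-coordinate of $\xi\in\mathfrak g$. We have
$$(x_\alpha(s)-1)(x_\alpha(1)-1)\xi=-2s\,\xi_{-\alpha}e_\alpha .$$
Outside type $C$ we can write $\alpha=\beta+\beta'$ with $\beta,\beta'$ long. The grading by $\alpha^\vee$ then shows that
$$(x_{\beta'}(1)-1)(x_\beta(s)-1)(x_\alpha(1)-1)\xi=\pm s\,\xi_{-\alpha}e_\alpha .$$
Multiplying by a Weyl element, we obtain $a_{\gamma,\theta}=\sum_g c_gg\in\mathbb Z[\Omega]$, with $\sum c_g=0$, acting as $\xi\mapsto\theta\xi_{-\alpha}e_\gamma$.

Let $g_0\in\Omega$ be the image of $x_{-\alpha}(1)$. Every homomorphism $F\to\Omega$ kills $v_{g_0}$ or $r$. Hence the word $u=[v_{g_0},r]^{|Z(k)|}$ takes all its values in $\Gamma_1$. Under $\psi_0$, its image in $\mathfrak g$ has $e_{-\alpha}$-coordinate $-|Z(k)|\ne0$.

Let $u'$ be a copy of $u$ in new variables, and set
$$W_{\gamma,\theta}=\prod_g(v_gu'v_g^{-1})^{c_g}.$$
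Given a substitution, let $\xi\in\mathfrak g$ be the image of $u'$, and let $\rho:F\to\Omega$ be induced by the old variables. If $\rho=\sigma\rho_0$, the image of $W_{\gamma,\theta}$ is $\tilde\sigma a_{\gamma,\theta}\tilde\sigma^{-1}\xi$, so we take $\lambda=(\tilde\sigma^{-1}\xi)_{-\alpha}$. Otherwise the image is $(\sum c_g)\xi=0$, and we take $\lambda=0$. For the last assertion, use $\psi_0$ on the new variables and a lift of $\sigma\rho_0$ on the old ones. ∎

**Proof of part 1.** Let $\mathfrak z$ be the common kernel of the roots in the $\mathbb F_p$-span of the coroots $h_\gamma$. It is nonzero because $p$ divides $n$, the determinant of the Cartan matrix. Inner and diagonal automorphisms fix $\mathfrak z\otimes k$ pointwise, and graph automorphisms preserve $\mathfrak z$. If $p$ is odd, then $\Phi$ is $A_\ell$ or $E_6$, $\dim\mathfrak z=1$, and graph automorphisms act on $\mathfrak z$ by $\pm1$.

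Fix $0\ne z\in\mathfrak z$ and a normal basis $\theta,\theta^p,\dots,\theta^{p^{f-1}}$ of $k/\mathbb F_p$. Put $j=2(|k|-1)$.

The coroots of the long roots generate the coroot lattice. Since $\Phi$ is not of type $C$, every long root vector is, up to sign, a bracket of two long root vectors. Using $h_\gamma=[e_\gamma,e_{-\gamma}]$, we can therefore write $z$ as an integer combination of iterated brackets of exactly $j$ long root vectors.

In each bracket, replace one vector $e_\gamma$ by $W_{\gamma,\theta}$ and every other vector $e_\delta$ by $W_{\delta,1}$. Replace brackets by commutators and sums by products. The resulting word $w$ takes values in $\Gamma_j$, and their images in $\mathfrak g$ are $\tilde\sigma(\lambda^j\theta z)$, where $\lambda^j\in\{0,1\}$.

So in $\Gamma/\Gamma_{j+1}$ every value of $w$ lies in a single summand of $\bigoplus_i\theta^{p^i}\mathfrak z$, and every $\theta^{p^i}z$ is a value. For odd $p$, the only nonzero values are among the $\pm\theta^{p^i}z$. The element $\lfloor p/2\rfloor\sum_i\theta^{p^i}z$ of the verbal subgroup thus needs at least $f\lfloor p/2\rfloor$ factors. Width does not increase on passing to a quotient, so part 1 follows. ∎

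**Proof of part 2.** Let $\zeta$ be a primitive $p$-th root of unity, let $\pi^{p-1}=1-\zeta$, and put $K=\mathbb Q(\pi)$ and $R=\mathcal O_K$. Then $d=(p-1)^2$, the prime $p$ is totally ramified, $\mathfrak p=\pi R$, and $k=\mathbb F_p$. Put $j=p(p-1)$. By (F1), $\Gamma_j/E(\mathfrak p^j)\cong\mu_p$ is central in $H=\Gamma/E(\mathfrak p^j)$.

The commutator in $H$ gives a bimultiplicative map $\Gamma_{j-1}\times\Gamma_1\to\mu_p$. It is trivial when either argument lies in $\Gamma_j$. Since $\mathfrak g$ is perfect, $\Gamma_2=[\Gamma_1,\Gamma_1]\Gamma_j$. So the map induces a $G(k)$-invariant bilinear pairing $\mathcal B:\mathfrak g\times\mathfrak g\to\mu_p$.

We claim that $\eta=\mathcal B(e_\alpha,e_{-\alpha})\ne1$. The matrix $[x_{12}(\pi^{j-1}),x_{21}(\pi)]$ has first row $(a,-\pi^{2j-1})$, where $a=1+\pi^j+\pi^{2j}$. By (F1), $\eta=(\pi/a)_p^{-1}$.

Put $\epsilon=1-\zeta$, so that $\pi^j=\epsilon^p$ and $p/\epsilon^{p-1}\equiv-1\pmod\pi$. The polynomial $((1+\epsilon x)^p-a)/\epsilon^p$ reduces modulo $\pi$ to $x^p-x-1$, which is irreducible over $\mathbb F_p$. So $K_{\mathfrak p}(a^{1/p})$ is unramified of degree $p$ over $K_{\mathfrak p}$, and the Hilbert symbol $(\pi,a)_{\mathfrak p}$ is nontrivial. The product formula gives $(\pi/a)_p\ne1$, proving the claim.

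A composite of diagonal and graph automorphisms sends $(e_\alpha,e_{-\alpha})$ to $(te_\alpha,t^{-1}e_{-\alpha})$ for some $t$. Hence $\mathcal B(\tilde\sigma e_\alpha,\tilde\sigma e_{-\alpha})=\eta$ for all $\sigma$.

Since $j-1$ is odd and $[[e_\alpha,e_{-\alpha}],e_\alpha]=2e_\alpha$, some iterated bracket of $j-1$ vectors $e_{\pm\alpha}$ equals $ce_\alpha$ with $c\in\mathbb F_p^\times$. Let $w'$ be the corresponding commutator of the words $W_{\pm\alpha,1}$, and put $w=[w',W_{-\alpha,1}]$. The values of $w$ in $H$ are the elements $\eta^{c\lambda^j}$, that is, exactly $1$ and $\eta^c$. Its width in $H$ is therefore $(p-1)/2=\sqrt d/2$. ∎

**Proof of part 3.** Here $\Phi$ is classical. Apply Lemma 9 to a long root element $g$. The nontrivial values of $v_g$ in $\Omega$ are long root elements, and they generate $\Omega$. In the natural representation, a long root element $x$ has $\operatorname{rank}(x-1)\le2$. A regular unipotent element $y$ has $\operatorname{rank}(cy-1)\ge\ell$ for every scalar $c$. So the image of $y$ in $\Omega$ needs at least $\ell/2$ factors. ∎
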